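\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\newcommand{\ceil}[1]{\lceil{#1}\rceil}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\title{Long Cycles Of Given Length In Oriented Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in every sufficiently large oriented graph $G$ on $n$ vertices with $\delta^+(G),\delta^-(G)\ge d>n/3$, each vertex lies on an $\ell$-cycle for all $4\le \ell\le \min\{n,(8d+4)/3\}$. The upper bound on $\ell$ is best possible for all $n$ and $d$. For large $n$ we obtain the exact minimum semidegree which forces an $\ell$-cycle through a given vertex, for every $4\le\ell\le n$. Below the threshold for Hamiltonicity, this was previously known for $\ell$ up to about $n/15$. We also solve the problem without a given vertex for all these lengths, up to an error of $o(n)$.
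\end{abstract}
\maketitle

\section{Introduction}

\subsection{Short cycles and Hamilton cycles}

An \emph{oriented graph} is a loopless digraph in which any two vertices span at most one edge. Its \emph{minimum semidegree} $\delta^0(G)$ is the smaller of its minimum outdegree $\delta^+(G)$ and its minimum indegree $\delta^-(G)$. Motivated by the Caccetta--H\"aggkvist conjecture, Kelly, K\"uhn and Osthus~\cite{KKO} asked which minimum semidegree forces an \emph{$\ell$-cycle}, i.e.~a directed cycle of length exactly~$\ell$. Their main theorem states that if $G$ has $n$ vertices and $\delta^0(G)>n/3$, then each vertex lies on an $\ell$-cycle for all $4\le\ell\le n/10^{10}$. Recently Lyu~\cite{Lyu} enlarged this range and settled the boundary case $\delta^0(G)=n/3$. Together these results give the following.

\begin{theorem}[Kelly, K\"uhn and Osthus~\cite{KKO}; Lyu~\cite{Lyu}]\label{thm:short}
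Let $\ell\ge4$ and let $G$ be an oriented graph on $n\ge15\ell$ vertices. Suppose that $\delta^0(G)>n/3$, or that $3\mid\ell$ and $\delta^0(G)\ge n/3$. Then every vertex of $G$ lies on an $\ell$-cycle.
\end{theorem}

At the other extreme, Keevash, K\"uhn and Osthus~\cite{KeKO} proved that $\delta^0(G)\ge(3n-4)/8$ forces a Hamilton cycle when $n$ is large, matching a construction of H\"aggkvist~\cite{Hagg}. The same condition gives cycles of all lengths $4\le \ell\le n$ through any vertex~\cite[Theorem~8]{KKO}.

\subsection{Cycles through a given vertex}

Our main result gives the optimal range of lengths in Theorem~\ref{thm:short}, and more generally for every minimum semidegree above $n/3$. It contains the results on Hamilton cycles just mentioned as the case $d\ge(3n-4)/8$.

\begin{theorem}\label{thm:main}
There is an integer $n_0$ with the following property. If $G$ is an oriented graph on $n\ge n_0$ vertices with $\delta^0(G)\ge d>n/3$, then every vertex of $G$ lies on an $\ell$-cycle for each $\ell$ with
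\[
4\le\ell\le\min\Big\{n,\frac{8d+4}{3}\Big\}.
\]
If $d=n/3$, the same holds for those $\ell$ in this range which are divisible by~$3$.
\end{theorem}

In particular, $\delta^0(G)>n/3$ forces all lengths from $4$ to $8n/9$. The upper bound on $\ell$ cannot be increased even by one, and even if no vertex is prescribed (Proposition~\ref{prop:example}). The length $3$ has to be excluded, as a $3$-cycle through a given vertex requires semidegree about $2n/5$ (see~\cite{KKO}).

Let $\delta_{root}(\ell,n)$ be the least integer $d$ such that in every oriented graph on $n$ vertices with minimum semidegree at least $d$, every vertex lies on an $\ell$-cycle. Define $\delta_{orient}(\ell,n)$ in the same way, but asking only for some $\ell$-cycle.

\begin{corollary}\label{cor:threshold}
For all sufficiently large $n$ and all $4\le\ell\le n$,
\[
\delta_{root}(\ell,n)=
\begin{cases}
\max\{\floor{n/3}+1,\ \ceil{(3\ell-4)/8}\}&\text{if }3\nmid\ell,\\
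\max\{\ceil{n/3},\ \ceil{(3\ell-4)/8}\}&\text{if }3\mid\ell.
\end{cases}
\]
If $3\nmid\ell$ then $\delta_{orient}(\ell,n)$ has the same value.
\end{corollary}

Our $n_0$ comes from the Regularity lemma, and we do not know whether Theorem~\ref{thm:main} holds for the finitely many smaller~$n$. Without the Regularity lemma we obtain the following explicit bound, whose range exceeds $n/15$ once $n\ge2\cdot10^4$.

\begin{proposition}\label{prop:explicit}
If $G$ is an oriented graph on $n\ge10^4$ vertices with $\delta^0(G)\ge d>n/3$, then every vertex lies on an $\ell$-cycle for all $4\le\ell\le2d-1000\log n$.
\end{proposition}

\subsection{Cycles without a given vertex}

If $3\mid\ell$ and no vertex is prescribed, a smaller semidegree may suffice. Let $k=k(\ell)$ be the least integer $k\ge3$ with $k\nmid\ell$. It was conjectured in~\cite{KKO} that $\delta_{orient}(\ell,n)=\floor{n/k}+1$ for fixed $\ell\ge4$ and large $n$. After an asymptotic result of K\"uhn, Osthus and Piguet~\cite{KOP} for large $\ell$, Grzesik and Volec~\cite{GV} found the exact threshold, which differs from the conjectured one by at most~$1$. The version for outdegrees was treated by Czygrinow, Molla, Nagle and Oursler~\cite{CMNO} for $3\nmid\ell$, and by Grzesik, Jaworska and Kuc~\cite{GJK} for large $\ell$ with $3\mid \ell$. Define $\delta_{out}(\ell,n)$ like $\delta_{orient}(\ell,n)$, with $\delta^+$ in place of $\delta^0$. We only need the following consequence of these results.

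\begin{theorem}[\cite{GV,CMNO,GJK}]\label{thm:fixed}
Fix $\ell\ge4$ and let $n$ be sufficiently large. Then $\delta_{orient}(\ell,n)\le n/k+2$. If $\ell>1620$ then also $\delta_{out}(\ell,n)\le n/k+2$.
\end{theorem}

Our second theorem allows $\ell$ to grow with $n$ in an arbitrary way.

\begin{theorem}\label{thm:unrooted}
For every $\eps>0$ there is an integer $n_0$ such that the following holds whenever $n\ge n_0$ and $4\le\ell\le n$.
\begin{itemize}
\item[(i)] $\delta_{orient}(\ell,n)=\max\{n/k,\ \min\{\ell/2,n/4\},\ 3\ell/8\}\pm\eps n$.
\item[(ii)] If $3\mid\ell$ and $\ell\ge(2/3+\eps)n$, then $\delta_{orient}(\ell,n)=\ceil{(3\ell-4)/8}$.
\item[(iii)] If $\ell>1620$, then $\delta_{out}(\ell,n)=\max\{n/k,\ \ell/2\}\pm\eps n$.
\end{itemize}
\end{theorem}

We do not determine the exact value of $\delta_{orient}(\ell,n)$ for multiples of $3$ below $(2/3+\eps)n$. The term $\ell/2$ in~(iii) is related to Thomass\'e's conjecture that every oriented graph $G$ has a path of length $2\delta^+(G)$. See \cite{RXY,path} for recent proofs of an asymptotic version and of the full conjecture; we do not use these.

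\subsection{Method}

The proof of Theorem~\ref{thm:main} follows the stability approach of~\cite{KeKO}. The four-part partition and the use of special edges in Section~\ref{sec:extremal} are adapted from there. The main difference is that our graphs may be far from having a $1$-factor, so that expansion no longer separates the extremal graphs from the others. In its place we use the dual of the problem of covering as many vertices as possible by disjoint cycles. We show that a dual solution of small weight must have a very simple form (Lemma~\ref{lem:weight}). Long cycles are obtained from the reduced digraph in the manner of \L uczak~\cite{Luczak}. Their lengths are adjusted by combining the `butterfly' idea of~\cite{KKO} with a random reservoir as in~\cite{RRS}.

\section{Notation and tools}

Paths, cycles and walks are always directed. Digraphs have no loops but may have $2$-cycles. We write $xy$ for the edge from $x$ to $y$, and $N^+(x)$, $N^-(x)$ for the out- and inneighbourhood of $x$. For vertex sets $X,Y$, let $e(X,Y)$ be the number of edges from $X$ to $Y$ and let $e(X):=e(X,X)$. The \emph{density} of $(X,Y)$ is $e(X,Y)/(|X||Y|)$. Logarithms are natural. We write $a\ll b$ if $a>0$ is chosen sufficiently small in terms of~$b$. We often use that a non-empty set $X$ in an oriented graph satisfies $e(X)\le\binom{|X|}2$.

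The next lemma sharpens one from~\cite{KKO}.

\begin{lemma}[Lyu~\cite{Lyu}]\label{lem:link}
Let $H$ be an oriented graph with $\delta^0(H)\ge3$ and $7\delta^0(H)\ge2|H|+3$. Then for any distinct vertices $x,y$ there is an $x$-$y$ path of length $3$, $4$ or~$5$.
\end{lemma}

Given a digraph $G$ on $n$ vertices and $Q\subseteq V(G)$, let $RN_\nu(Q)$ be the set of vertices with at least $\nu n$ inneighbours in $Q$. We call $G$ a \emph{robust $(\nu,\tau)$-outexpander} if $|RN_\nu(Q)|\ge|Q|+\nu n$ whenever $\tau n<|Q|<(1-\tau)n$.

\begin{theorem}[K\"uhn, Osthus and Treglown~\cite{KOT}]\label{thm:KOT}
Let $1/n\ll\nu\le\tau\ll\alpha<1$. Every robust $(\nu,\tau)$-outexpander $G$ on $n$ vertices with $\delta^0(G)\ge\alpha n$ has a Hamilton cycle.
\end{theorem}

Finally, we use Hoeffding's inequality~\cite{Hoeffding}. If $X\subseteq V$ and $R$ is a uniformly random $r$-subset of $V$, then each of the events $|X\cap R|/r\ge|X|/|V|+\lambda$ and $|X\cap R|/r\le|X|/|V|-\lambda$ has probability at most $e^{-2\lambda^2r}$.

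\section{Extremal examples}\label{sec:examples}

The following is H\"aggkvist's construction (see~\cite{Hagg,KeKO}) with one class enlarged.

\begin{proposition}\label{prop:example}
Let $d\ge2$ be an integer and let $n\ge L:=\floor{(8d+4)/3}$. Then there is an oriented graph $G$ on $n$ vertices with $\delta^0(G)\ge d$ which has no cycle of length greater than $L$.
\end{proposition}

\begin{proof}
Put $q:=\floor{(2d+4)/3}$. Then $L=2d+q$ and $(2d+2)/3\le q\le d$. Take disjoint sets with
\[
|A|=\ceil{d-q/2},\quad |B|=n-2d\ge q,\quad |C|=\floor{d-q/2},\quad |D|=q.
\]
Since $|A|,|C|\ge2(d-q)+1$, we can place tournaments of minimum semidegree at least $d-q$ on $A$ and on $C$. Add all edges from $A$ to $B$, from $B$ to $C$, from $C$ to $D$ and from $D$ to $A$. Identify $D$ with $\mathbb Z_q$, and label the vertices of $B$ by elements of $\mathbb Z_q$ so that every label occurs. A vertex of $B$ with label $i$ sends edges to $i+1,\dots,i+d-|C|$ and receives edges from the other $d-|A|$ vertices of $D$. Each vertex of $D$ then has at least $d-|C|$ inneighbours and at least $d-|A|$ outneighbours in $B$. Hence $\delta^0(G)\ge d$.

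After leaving $B$, a cycle must visit $D$ before it can return to $B$. So it has at most $|D|$ vertices in $B$, and its length is at most $|A|+|C|+2|D|=L$.
\end{proof}

Taking $d=\ceil{(3\ell-4)/8}-1$ shows that $\delta_{orient}(\ell,n)\ge\ceil{(3\ell-4)/8}$ for $7\le\ell\le n$. The other lower bounds in Corollary~\ref{cor:threshold} and Theorem~\ref{thm:unrooted} come from the following examples, the first two of which appear in~\cite{KKO}.
\begin{itemize}
\item A balanced blow-up of a $k$-cycle has minimum semidegree $\floor{n/k}$ and no $\ell$-cycle.
\item Take a balanced blow-up of a $3$-cycle on $n-1$ vertices with classes $V_1,V_2,V_3$, and add a vertex $u$ with $N^-(u)=V_1$ and $N^+(u)=V_2$. The minimum semidegree is $\ceil{n/3}-1$, and every cycle through $u$ has length $1$ modulo~$3$.
\item Let $s:=\min\{\floor{\ell/2},\floor{n/4}\}-1$. Take disjoint regular tournaments $T_1,T_2$ on $2s+1$ vertices each. Let every other vertex receive all edges from $T_1$ and send all edges to $T_2$. The minimum semidegree is $s$ and all cycles are shorter than $\ell$.
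\item Let $s:=\floor{\ell/2}-1$. Take one regular tournament on $2s+1$ vertices and let every other vertex send all edges to it. The minimum outdegree is $s$ and all cycles are shorter than $\ell$.
\end{itemize}

\section{The non-extremal case}

A \emph{levelling} of a digraph $H$ is a pair of functions $f,g\colon V(H)\to\mathbb Z$ such that $f(v)\le g(v)$ for every vertex $v$ and $f(y)<g(x)$ for every edge $xy$. Its \emph{weight} is $\sum_v(g(v)-f(v))$. The following duality essentially goes back to Gallai~\cite{Gallai}.

\begin{fact}\label{fact:dual}
Every digraph has a levelling whose weight is the largest number of vertices that can be covered by disjoint cycles.
\end{fact}

\begin{proof}
Form a bipartite graph with two copies $v,v'$ of every vertex. It has an edge $xy'$ of value $1$ for each edge $xy$ of the digraph, and an edge $vv'$ of value $0$ for each vertex $v$. Perfect matchings of value $q$ correspond to families of disjoint cycles covering $q$ vertices. By Egerv\'ary's theorem (see~\cite[Chapter~17]{Schrijver}) there are integers $g(v)$ at $v$ and $-f(v)$ at $v'$ which add up to at least the value of each edge, and whose total is the maximum value of a perfect matching. They form the required levelling.
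\end{proof}

\begin{lemma}\label{lem:weight}
Let $H$ be a non-empty oriented graph with a levelling of weight $w$.
\begin{itemize}
\item[(i)] We have $w\ge2\delta^+(H)$.
\item[(ii)] If $w<\min\{|H|,3\delta^0(H)\}$, then $V(H)$ has a partition $A,B,C,D$ such that $|A|+|C|+2|D|\le w$, $|B|>|D|$, and there is no edge from $B\cup C$ to $A\cup B$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $L_j:=\{v:f(v)\le j<g(v)\}$, so that $w=\sum_{j\in\mathbb Z}|L_j|$. Let $s:=\min_vg(v)-1$ and $t:=\max_vf(v)$. If $g(x)=s+1$ then $N^+(x)\subseteq L_s$. Similarly, if $f(y)=t$ then $N^-(y)\subseteq L_t$, and so $|L_t|\ge\delta^-(H)$.

Let $C:=L_s\sm L_{s+1}$ and $D:=L_s\cap L_{s+1}$. All $x\in C$ satisfy $g(x)=s+1$. Choose $x\in C$ with at most $|C|/2$ outneighbours in $C$. (If $C$ is empty, take any $x$ with $g(x)=s+1$.) Then $\delta^+(H)\le|C|/2+|D|$, and hence
\[
|L_s|+|L_{s+1}|\ge|C|+2|D|\ge2\delta^+(H).
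\]
This proves~(i).

Now assume the hypothesis of~(ii). If $t\ge s+2$ then $w\ge|L_s|+|L_{s+1}|+|L_t|\ge3\delta^0(H)$. If $t\le s$ then $L_s=V(H)$ and $w\ge|H|$. Thus $t=s+1$. Let $A:=L_{s+1}\sm L_s$ and let $B$ consist of the vertices outside $L_s\cup L_{s+1}$. Every $x\in B\cup C$ has $f(x)\le s+1$ and $x\notin L_{s+1}$. So $g(x)=s+1$ and $N^+(x)\subseteq L_s=C\cup D$. Finally, $|A|+|C|+2|D|=|L_s|+|L_{s+1}|\le w<|H|$, which also gives $|B|>|D|$.
\end{proof}

The next lemma turns the weight of a levelling into cycles of given length.

\begin{lemma}\label{lem:reg}
For every $0<\gamma<1$ there is an integer $\ell_0$ such that the following holds. Let $G$ be an oriented graph on $n\ge\ell_0$ vertices with $\delta^+(G)>\gamma n$. Then there are a non-empty subgraph $H$ of $G$, a levelling of $H$ of some weight $w$, and an integer $p\ge1$ with the following properties.
\begin{itemize}
\item[(i)] $\delta^+(G)-\gamma n\le\delta^+(H)\le n/p$. If $p=2$ then $\delta^+(H)\le n/4$.
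\item[(ii)] $G$ contains an $\ell$-cycle whenever $p\mid\ell$ and $\ell_0\le\ell\le w-\gamma n$.
\item[(iii)] If $\delta^0(G)\ge(1/4+\gamma)n$, then $\delta^0(H)\ge\delta^0(G)-\gamma n$, $|H|\ge(1-\gamma)n$ and $e(G)-e(H)\le\gamma n^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $1/\ell_0\ll1/M\ll\zeta\ll\gamma$. Apply the degree form of the Regularity lemma for digraphs (see~\cite{AS} and \cite[Section~4]{KeKO}) with regularity parameter $\zeta$ and density parameter $\gamma/2$, and discard the exceptional set. We obtain a subgraph $G'$ of $G$ whose vertex set is partitioned into at most $M$ independent \emph{clusters} of equal size $m$, such that the following holds.
\begin{itemize}
\item $|G'|\ge(1-\gamma)n$ and $e(G)-e(G')\le\gamma n^2$. The in- and outdegree of each vertex of $G'$ is at most $\gamma n$ smaller than in $G$.
\item For any clusters $U\neq U'$, the edges of $G'$ from $U$ to $U'$ form either an empty pair or a $\zeta$-regular pair of density at least $\gamma/2$.
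\end{itemize}
Let $R$ be the digraph on the clusters whose edges are the non-empty pairs. Let $R_0$ be a strong component of $R$ which no edge leaves, and let $H$ be the subgraph of $G'$ induced by the clusters of $R_0$. Then $\delta^+(H)\ge\delta^+(G)-\gamma n>0$, so $R_0$ contains a cycle. Apply Fact~\ref{fact:dual} to $R_0$ and give each vertex of $H$ the values of its cluster. This yields a levelling of $H$ of weight $w=qm$, where $q$ clusters of $R_0$ are covered by some family $\mathcal F$ of disjoint cycles.

Let $p$ be the greatest common divisor of the cycle lengths in $R_0$. As $R_0$ is strongly connected, its vertices fall into $p$ non-empty cyclically ordered classes such that every edge goes from a class to the next one. The same then holds for $H$, and so $p\,\delta^+(H)\le n$. If $p=2$ then $H$ is a bipartite oriented graph, so $e(H)\le|H|^2/4$. This proves~(i).

For (iii), note that $\delta^0(G')\ge n/4$. So $\delta^+(H)\ge n/4$ and thus $|H|>n/2$. No edge of $G'$ leaves $H$. So if $G'-V(H)$ were non-empty, it would have minimum indegree at least $n/4$ and hence also more than $n/2$ vertices. Therefore $H=G'$, and (iii) follows.

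It remains to prove (ii). There is an $M_1$, depending only on $M$, such that each vertex of $R_0$ lies on a closed walk of every length at least $M_1$ which is divisible by $p$. We may assume that $\ell_0\ge M^2+M_1$. Start with a closed walk of length at most $M^2$ which visits all of $R_0$. Insert copies of cycles from $\mathcal F$ one at a time, using each at most $\floor{(1-\gamma/2)m}$ times, for as long as this is possible without exceeding length $\ell-M_1$. Since $q\floor{(1-\gamma/2)m}>w-\gamma n\ge\ell$, some cycle is still available when we stop. So the missing length lies between $M_1$ and $M_1+M$. It is divisible by $p$, so we can supply it by inserting one more closed walk. The result is a closed walk $U_1\dots U_\ell U_1$ which uses each cluster at most $(1-\gamma/3)m$ times.

We embed it greedily. By regularity, if $UU'\in E(R)$ and $Y\subseteq U'$ has size greater than $\zeta m$, then all but at most $\zeta m$ vertices of $U$ have at least $\gamma|Y|/4$ outneighbours in $Y$. The analogue holds for inneighbours. Choose $v_1\in U_1$ with at least $\gamma m/4$ outneighbours in $U_2$ and at least $\gamma m/4$ inneighbours in $U_\ell$. Reserve a set $Y$ of $\floor{\gamma m/10}$ of these inneighbours. Call a vertex \emph{free} if it is neither reserved nor already chosen. Each cluster will always contain at least $\gamma m/5$ free vertices. For $i=2,\dots,\ell-2$ in turn, choose a free outneighbour $v_i\in U_i$ of $v_{i-1}$ which has at least $\gamma^2m/20$ free outneighbours in $U_{i+1}$. This is possible as $\gamma^2/20>\zeta$. Finally, choose a free outneighbour $v_{\ell-1}\in U_{\ell-1}$ of $v_{\ell-2}$ which has an outneighbour $v_\ell\in Y$. Then $v_1\dots v_\ell$ is an $\ell$-cycle.
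\end{proof}

Let $G$ be a digraph on $n$ vertices. The \emph{weight} of a partition $A,B,C,D$ of $V(G)$ is
\[
|A|+|C|+2|D|=n-|B|+|D|.
\]
An edge is \emph{special} if it goes from $B\cup C$ to $A\cup B$. We call the partition an \emph{$(\eta,\ell)$-split} if
\begin{itemize}
\item[(S1)] there are at most $\eta^2n^2$ special edges,
\item[(S2)] $|A\cup B|,|B\cup C|\ge2\eta n$, and
\item[(S3)] its weight is at most $\ell+\eta n$.
\end{itemize}

\begin{lemma}\label{lem:nonextremal}
Let $1/n\ll1/\ell_0\ll\gamma\ll\eta\ll\eps<1$. Let $G$ be an oriented graph on $n$ vertices with $\delta^0(G)\ge d\ge(1/4+\eps)n$, and let $\ell_0\le\ell\le\min\{n,(8d+4)/3\}$. Suppose that $G$ has no $(\eta,\ell)$-split.
\begin{itemize}
\item[(i)] If $\ell\ge(1-\gamma)n$, then every vertex of $G$ lies on an $\ell$-cycle.
\item[(ii)] If $\ell<(1-\gamma)n$ and $Z$ is any set of at most $\gamma n/10$ vertices, then $G-Z$ contains a cycle of length $3\ceil{\ell/3}$.
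\end{itemize}
\end{lemma}

\begin{proof}
For (i), we claim that $G$ is a robust $(\eta^2,3\eta)$-outexpander. Otherwise there is a set $Q$ with $3\eta n<|Q|<(1-3\eta)n$ such that $Q':=RN_{\eta^2}(Q)$ has size less than $|Q|+\eta^2n$. Take the partition with $B\cup C=Q$ and $C\cup D=Q'$. It satisfies (S1) and (S2), and its weight is $n-|Q|+|Q'|\le n+\eta^2n\le\ell+\eta n$. So it is an $(\eta,\ell)$-split, a contradiction. Now delete any $n-\ell\le\gamma n$ vertices other than the given one. What remains is a robust $(\eta^2/2,4\eta)$-outexpander with minimum semidegree at least $\ell/5$. It has a Hamilton cycle by Theorem~\ref{thm:KOT}.

For (ii), apply Lemma~\ref{lem:reg} to $G-Z$ with $\gamma/10$ in place of $\gamma$. We obtain $H$, $w$ and $p$ with
\[
\delta^0(H)\ge d-\gamma n/5>n/4,\qquad|H|\ge(1-\gamma/5)n,\qquad e(G)-e(H)\le\gamma n^2/5.
\]
Lemma~\ref{lem:reg}(i) shows that $p\in\{1,3\}$. So if $w\ge\ell+\gamma n/5$ then we are done by Lemma~\ref{lem:reg}(ii). Otherwise $w<|H|$ and $w<(8d+4)/3+\gamma n/5<3\delta^0(H)$. Let $A,B,C,D$ be the partition of $V(H)$ given by Lemma~\ref{lem:weight}(ii). Within $H$, a vertex of $B$ has all its outneighbours in $C\cup D$ and all its inneighbours in $A\cup D$. As $|B|>|D|$, this gives $|B\cup C|,|A\cup B|>n/4$. Add the vertices of $G$ outside $H$ to $B$. The weight is still at most $w$, and no special edge belongs to $H$. Thus we have an $(\eta,\ell)$-split of $G$, a contradiction.
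\end{proof}

\section{The extremal case}\label{sec:extremal}

In this section we show that an $(\eta,\ell)$-split also yields the desired cycle. We will assemble it by two applications of the following lemma.

\begin{lemma}\label{lem:ham}
Let $1/N\ll\xi\ll\alpha<1$. Let $J$ be a digraph with $\delta^0(J)\ge\alpha N$ whose vertex set is partitioned into sets $X_1,X_2$ of size $(1\pm\xi)N$. Suppose that $e(X_1,X_2),e(X_2,X_1)\ge(1-\xi)N^2$ and $e(X_1),e(X_2)\ge N^2/3$. Then $J$ has a Hamilton cycle.
\end{lemma}

\begin{proof}
Choose $\xi\ll\nu\ll\tau\ll\alpha$. By Theorem~\ref{thm:KOT} it suffices to show that $J$ is a robust $(\nu,\tau)$-outexpander. Let $\tau|J|<|Q|<(1-\tau)|J|$ and put $Q':=RN_\nu(Q)$. We may assume that $|Q\cap X_1|\ge|Q\cap X_2|$.

Suppose that $|Q\cap X_i|\ge4\nu N$. Then each vertex of $X_{3-i}\sm Q'$ misses at least $\nu N$ of the possible edges from $X_i$. At most $4\xi N^2$ edges from $X_i$ to $X_{3-i}$ are missing altogether, so $|X_{3-i}\sm Q'|\le\nu N$. This applies to $i=1$. If it also applies to $i=2$, then $|Q'|\ge|J|-2\nu N\ge|Q|+\nu|J|$.

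So assume that $|Q\cap X_2|<4\nu N$. Then $|Q|\le1.01N$ and $|Q'\cap X_2|\ge0.99N$, which suffices unless $|Q|>0.98N$. In that case $|X_1\sm Q|\le0.03N$, and so $e(Q\cap X_1,X_1)\ge0.3N^2$. Hence $|Q'\cap X_1|\ge N/4$ and $|Q'|\ge1.2N\ge|Q|+\nu|J|$.
\end{proof}

\begin{lemma}\label{lem:extremal}
Let $1/n\ll\eta\ll1$. Let $G$ be an oriented graph on $n$ vertices with $\delta^0(G)\ge d\ge n/4$, and let $\ell\le\min\{n,(8d+4)/3\}$. If $G$ has an $(\eta,\ell)$-split, then every vertex $u$ lies on an $\ell$-cycle.
\end{lemma}

\begin{proof}
Put $m:=2d/3\ge n/6$ and $\beta:=1/500$. All constants implicit in the $O$-notation are absolute. We start with an $(\eta,\ell)$-split and modify it several times. We always write $A,B,C,D$ for the current partition and $w$ for its weight.

\step{Step 1: the approximate structure.}
We first claim that
\begin{equation}\label{eq:AC}
d\le|C|/2+|D|+2\eta n\qquad\text{and}\qquad d\le|A|/2+|D|+2\eta n.
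\end{equation}
If $|C|\ge\eta n$, the first inequality follows from (S1) by averaging the outdegrees over $C$. If not, then $|B|\ge\eta n$ by (S2), and averaging over $B$ gives $d\le|C|+|D|+\eta n\le|D|+2\eta n$. The second inequality follows in the same way from the indegrees.

By (S3) we have $w\le8d/3+2\eta n$ and $|B|\ge|D|-\eta n$. Moreover, \eqref{eq:AC} gives $4d\le w+2|D|+8\eta n$. Hence $|D|\ge m-5\eta n$ and $|B|\ge m-6\eta n\ge n/7$. All edges inside $B$ are special, so averaging the total degrees over $B$ yields
\begin{equation}\label{eq:B}
2d\le|A|+|C|+|D|+\eta n.
\end{equation}
The sum of the three inequalities in \eqref{eq:AC} and \eqref{eq:B} is $4d\le3w/2+5\eta n$, and here the right-hand side is at most $4d+8\eta n$. So all three hold with equality up to $O(\eta n)$. Solving them, we obtain
\begin{itemize}
\item[(P1)] $|A|,|C|,|D|=m\pm O(\eta n)$ and $|B|\ge m-O(\eta n)$.
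\end{itemize}
Thus $w=4m\pm O(\eta n)$. Since $w-\eta n\le\ell\le4m+2$, also $\ell=4m\pm O(\eta n)$. Up to an error of $\eta^2n^2$, (S1) shows that
\begin{align*}
e(C)+e(C,D)&\ge d|C|,& e(A)+e(D,A)&\ge d|A|,\\
e(B,C)+e(B,D)&\ge d|B|,& e(A,B)+e(D,B)&\ge d|B|.
\end{align*}
We have $d=3m/2$. As $G$ is oriented, $e(A)\le|A|^2/2$, $e(C)\le|C|^2/2$ and $e(B,D)+e(D,B)\le|B||D|$. Together with (P1) this forces the following.
\begin{itemize}
\item[(P2)] The pairs $(A,B)$, $(B,C)$, $(C,D)$, $(D,A)$ have density $1-O(\eta)$. The pairs $(A,A)$, $(C,C)$, $(B,D)$, $(D,B)$ have density $1/2\pm O(\eta)$.
\end{itemize}
Note that (P1) and (P2) survive any change to $O(\eta n)$ vertices. We will not use (S1)--(S3) again.

\step{Step 2: atypical vertices.}
The partition is determined by the sets $S:=A\cup D$ and $T:=A\cup B$. We have $w=n+|S|-|T|$, and an edge $xy$ is special precisely if $x\notin S$ and $y\in T$. Call $xy$ \emph{neutral} if either $x\in S$ and $y\in T$, or $x\notin S$ and $y\notin T$. The neutral edges are those in the eight pairs listed in (P2).

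By the first part of (P2), only $O(\eta n)$ vertices send fewer than $\beta n$ neutral edges. Switch the membership in $S$ of each of them. This turns its outgoing non-neutral edges, of which there are at least $n/4-\beta n$, into neutral ones. At the same time, switch the membership in $T$ of each of the $O(\eta n)$ vertices which receive fewer than $\beta n$ neutral edges. A switch at one vertex affects at most one edge at any other vertex. So now
\begin{itemize}
\item[(P3)] every vertex sends at least $\beta n-O(\eta n)$ neutral edges and receives at least $\beta n-O(\eta n)$ neutral edges.
\end{itemize}
We may also assume that $w\le n$. Indeed, if $w>n$ then $|B|<|D|$, and so $|B|=m\pm O(\eta n)$. Replace $S$ and $T$ by their complements. This exchanges $A$ with $C$ and $B$ with $D$, preserves (P1)--(P3), and changes $w$ to $2n-w$.

\step{Step 3: correcting the weight.}
While $w<\ell$, perform one of the following moves if possible. Either add to $S$ a vertex which sends at least $\beta n$ special edges, or remove from $T$ a vertex which receives at least $\beta n$ special edges. Each move makes these special edges neutral and increases $w$ by one. So there are $O(\eta n)$ moves. Afterwards (P1)--(P3) still hold, and $w\le n$ because $\ell\le n$.

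Suppose first that now $w\ge\ell$. Put $t:=0$ and delete $w-\ell=O(\eta n)$ vertices from $A\sm\{u\}$.

Suppose next that $t:=\ell-w\ge1$. Then no move is possible, so each vertex lies on at most $2\beta n$ special edges. Let $\sigma$ be the number of special edges. Summing outdegrees over $C$, indegrees over $A$ and total degrees over $B$ gives
\begin{gather*}
d\le\frac{|C|-1}2+|D|+\frac{\sigma}{|C|},\qquad d\le\frac{|A|-1}2+|D|+\frac{\sigma}{|A|},\\
2d\le|A|+|C|+|D|+\frac{2\sigma}{|B|}.
\end{gather*}
All classes have size at least $n/7$. So these inequalities add up to $4d\le3w/2-1+28\sigma/n$. On the other hand, the assumption $\ell\le(8d+4)/3$ says that $4d\ge3\ell/2-2$. Hence
\[
28\sigma/n\ge3t/2-1\ge t/2 .
\]
Thus $\sigma\ge tn/56>2t\cdot2\beta n$, and so we can greedily choose $t$ vertex-disjoint special edges. Contract each chosen edge $xy$ to a vertex with the inneighbours of $x$ and the outneighbours of $y$. Put this vertex into $S$ if and only if $y\in S$, and into $T$ if and only if $x\in T$. Since $x\notin S$ and $y\in T$, a contraction reduces the number of vertices and $|T|$ by one and leaves $|S|$ unchanged. So it does not change the weight. After all contractions we have $|B|-|D|=(n-t)-w=n-\ell\ge0$.

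In both cases we arrive at a digraph $G^*$ with a partition of weight $\ell-t$ which satisfies (P1)--(P3) and $|B|\ge|D|$. Let $U$ consist of the $t$ contracted vertices and the vertex of $G^*$ which represents $u$. It suffices to find a cycle of length $\ell-t$ in $G^*$ which contains $U$.

\step{Step 4: finding the cycle.}
Choose a uniformly random set $B'\subseteq B$ of size $|D|$, and exchange at most $|U|=O(\eta n)$ of its vertices to ensure that $U\cap B\subseteq B'$. By Hoeffding's inequality we may assume that the in- and the outneighbourhood of every vertex contain the same proportion of $B'$ as of $B$, up to $O(\eta)$. Delete $B\sm B'$ and write $B$ for $B'$. Now $G^*$ has exactly $\ell-t$ vertices, including all of $U$. All four classes have size $m\pm O(\eta n)$, and (P2) holds. Since we kept at least a seventh of $B$, every vertex sends and receives at least $\beta n/10$ neutral edges. We show that $G^*$ has a Hamilton cycle.

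Fix a bijection $\phi\colon A\cup D\to A\cup B$ which is the identity on $A$. Let $J_1$ be the digraph on $A\cup D$ in which $xy$ is an edge if $x\ne y$ and $x\phi(y)\in E(G^*)$. Apart from the omitted loops, the edges of $J_1$ correspond to the neutral edges from $A\cup D$ to $A\cup B$. So Lemma~\ref{lem:ham} applies to $J_1$ with classes $A$ and $D$, and with $N=m$, $\alpha=\beta/10$ and $\xi=O(\eta)$. Cut a Hamilton cycle of $J_1$ at the vertices of $D$. This gives a family $\mathcal P$ of $|D|$ disjoint paths in $G^*$ which cover $A\cup B\cup D$, each starting in $D$ and ending in $B$.

Regard the vertices of $C$ as paths of length zero. Let $J_2$ be the digraph on $C\cup\mathcal P$ in which $PP'$ is an edge if $P\ne P'$ and the last vertex of $P$ sends an edge to the first vertex of $P'$. Apart from the omitted loops, the edges of $J_2$ correspond to the neutral edges from $B\cup C$ to $C\cup D$. So Lemma~\ref{lem:ham} applies again, with classes $C$ and $\mathcal P$. A Hamilton cycle of $J_2$ gives one of $G^*$.
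\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:explicit}}

It remains to turn the cycle from Lemma~\ref{lem:nonextremal}(ii) into one of the right length through the given vertex.

\begin{lemma}\label{lem:close}
Let $G$ be an oriented graph on $n\ge10^4$ vertices, let $u\in V(G)$ and let $4\le\ell\le n-200$. Suppose that $\delta^0(G)>n/3$, or that $3\mid\ell$ and $\delta^0(G)\ge n/3$. Then there is a set $Z$ of at most $500\log n$ vertices such that if $G-Z$ contains a path on $\ell$ vertices, then $u$ lies on an $\ell$-cycle in $G$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:short} we may assume that $\ell\ge28$.

\step{Case 1.} \emph{$G-u$ contains two disjoint transitive triangles $T_1,T_2$.}

Let $x_i$ be the source and $y_i$ the sink of $T_i$, so that $T_i$ contains $x_i$-$y_i$ paths of lengths $1$ and $2$. Let $F$ consist of $u$ and the vertices of $T_1$ and $T_2$. Every in- and outneighbourhood in $G$ contains a proportion at least $0.332$ of $V(G)\sm F$. Let $R$ be a random subset of $V(G)\sm F$ of size $r:=\ceil{400\log n}$. Since $2ne^{-2(0.04)^2r}<1$, Hoeffding's inequality allows us to fix $R$ so that every vertex of $G$ has at least $0.292r$ inneighbours and at least $0.292r$ outneighbours in $R$. As $r\ge3600$, we have $7(0.292r-12)\ge2(r+2)+3$. So by Lemma~\ref{lem:link}, for any distinct $x,y\notin R$ there is an $x$-$y$ path of length $3$, $4$ or $5$ whose interior lies in $R$ and avoids any $12$ given vertices.

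Put $Z:=F\cup R$ and suppose that $P$ is a path on $\ell$ vertices in $G-Z$. Using internally disjoint paths as above, join $y_1$ to $u$, then $u$ to $x_2$, and then $y_2$ to the first vertex of $P$. These paths have total length $s\le15$ and use at most $12$ vertices of $R$. Follow $P$ for $\ell-s-7$ edges, and join the vertex reached to $x_1$ by a path of length $j\in\{3,4,5\}$ through unused vertices of $R$. Traversing $T_1$ and $T_2$ by paths of total length $7-j$ completes an $\ell$-cycle through $u$.

\step{Case 2.} \emph{$G-u$ does not contain two disjoint transitive triangles.}

In this case we find the cycle directly, so $Z:=\emptyset$ will do. There is a set $X$ of at most four vertices such that $G-X$ has no transitive triangle. Pick an edge $xy$ of $G-X$ and let
\[
V_1:=N^+(x)\sm X,\qquad V_2:=N^+(y)\sm X,\qquad V_3:=N^-(y)\sm X.
\]
These sets are independent. They are disjoint because $y\in V_1$. Each has size at least $n/3-4$, so at most $12$ vertices lie outside their union. A vertex of $V_i$ has at least $2n/3$ neighbours, none of them in $V_i$. So it is adjacent to all but at most four vertices outside $V_i$. Hence every edge between two of the classes forms a triangle with some vertex of the third, and this triangle must be a $3$-cycle. There is no edge from $V_3$ to $V_2$, as it would form a transitive triangle with $y$. It follows that all edges between the classes go from some $V_i$ to $V_{i+1}$, with indices modulo~$3$.

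Choose $\ell'\in\{25,26,27\}$ with $\ell'\equiv\ell\pmod3$. Theorem~\ref{thm:short} gives an $\ell'$-cycle through $u$. One of its edges $vv'$ has both ends in $V_1\cup V_2\cup V_3$. Replace this edge by a $v$-$v'$ path which winds around the three classes and uses $(\ell-\ell')/3$ new vertices from each. We can choose these greedily. Indeed, since $\ell\le n-200$, each class always has more than $40$ unused vertices, and at most eight of them fail to be adjacent to the previous vertex or (in the last step) to $v'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $1/n_0\ll1/\ell_0\ll\gamma\ll\eta\ll\eps:=1/12$. Let $\ell$ be as in the theorem and let $u\in V(G)$. By Theorem~\ref{thm:short} we may assume that $\ell\ge\ell_0$, and by Lemma~\ref{lem:extremal} that $G$ has no $(\eta,\ell)$-split. If $\ell\ge(1-\gamma)n$, we are done by Lemma~\ref{lem:nonextremal}(i). Otherwise $\ell\le n-200$, and we let $Z$ be the set given by Lemma~\ref{lem:close}. Since $|Z|\le\gamma n/10$, Lemma~\ref{lem:nonextremal}(ii) shows that $G-Z$ contains a path on $\ell$ vertices. So $u$ lies on an $\ell$-cycle.
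\end{proof}

Corollary~\ref{cor:threshold} follows from Theorem~\ref{thm:main} and the examples in Section~\ref{sec:examples}.

\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
As $2d<n$, we have $\ell\le n-200$. Given a vertex $u$, let $Z$ be as in Lemma~\ref{lem:close}. Then $2\delta^0(G-Z)\ge2d-1000\log n\ge\ell$. Jackson~\cite{Jackson} proved that every oriented graph $H$ contains a path of length $2\delta^0(H)$. So $G-Z$ contains a path on $\ell$ vertices, and $u$ lies on an $\ell$-cycle.
\end{proof}

\section{Proof of Theorem~\ref{thm:unrooted}}

The lower bounds were given in Section~\ref{sec:examples}. For the upper bounds, choose $1/n_0\ll1/\ell_0\ll\eps<1$. By Theorem~\ref{thm:fixed} we may assume that $\ell\ge\ell_0$. Let $G$ be an oriented graph on $n\ge n_0$ vertices.

We begin with (iii). Suppose that $\delta^+(G)\ge\max\{n/k,\ell/2\}+\eps n/2$ and apply Lemma~\ref{lem:reg} with $\gamma:=\eps/4$. Then $\delta^+(H)\ge\max\{n/k,\ell/2\}+\gamma n$, and so $p<k$. If $p\ne2$, the definition of $k$ shows that $p\mid\ell$. If $p=2$ then $n/k<\delta^+(H)\le n/4$, so $k>4$ and $4\mid\ell$. Thus $p\mid\ell$ in all cases. Lemma~\ref{lem:weight}(i) gives $w\ge2\delta^+(H)\ge\ell+\gamma n$. Hence $G$ contains an $\ell$-cycle by Lemma~\ref{lem:reg}(ii).

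Next, Lemma~\ref{lem:extremal} and Lemma~\ref{lem:nonextremal} (with $\eps/4$ in place of $\eps$ and $Z=\emptyset$) together imply the following.
\begin{itemize}
\item[$(*)$] If $\delta^0(G)\ge d\ge(1+\eps)n/4$, $3\mid\ell$ and $\ell\le(8d+4)/3$, then $G$ contains an $\ell$-cycle.
\end{itemize}
If $\ell\ge(2/3+\eps)n$ then $d:=\ceil{(3\ell-4)/8}\ge(1+\eps)n/4$. So $(*)$ gives~(ii).

Finally, suppose that $\delta^0(G)$ exceeds the maximum in~(i) by at least $\eps n/2$. If $\ell\le n/2$, then the argument for (iii) gives an $\ell$-cycle. If $\ell>n/2$, then $\delta^0(G)\ge(1+\eps)n/4$ and $\ell\le8\delta^0(G)/3$. So we can apply $(*)$ if $3\mid\ell$. If $3\nmid\ell$ then $k=3$ and $\delta^0(G)>n/3$, and we can apply Theorem~\ref{thm:main}. This proves~(i). \qed

\end{document}
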